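\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The sharp improved Moser-Trudinger inequality]
{A short proof of the sharp improved Moser-Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by integration by parts, of the Moser-Trudinger
inequality on $S^2$ with coefficient $1/2$ under the zero moment condition.
It also yields the best constant and all extremal functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $(S^2,g_0)$ be the unit sphere in $\mathbf R^3$, and let $\fint_{S^2}$
stand for $\frac1{4\pi}\int_{S^2}$. The inequality of Moser, Trudinger and
Onofri (\cite{moser1}, \cite{On}) reads
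\begin{equation}\label{mto}
\fint_{S^2}e^{2u}\le\exp\Big\{\fint_{S^2}(|\nabla u|^2+2u)\Big\},
\qquad u\in H^1(S^2).
\end{equation}
Less energy is needed when the mass of $e^{2u}$ cannot gather at a single
point. Moser \cite{moser2} found this for even functions. Aubin \cite{aubin}
treated the larger class
$$
\Lambda=\Big\{u\in H^1(S^2)\ :\ \int_{S^2}e^{2u}x_i=0,\ i=1,2,3\Big\},
$$
and showed that each $\alpha\in(1/2,1)$ admits a finite $C_\alpha$ with
\begin{equation}\label{aubin}
\fint_{S^2}e^{2u}\le C_\alpha\exp\Big\{\fint_{S^2}(\alpha|\nabla u|^2+2u)\Big\},
\qquad u\in\Lambda.
\end{equation}
Chang and Yang \cite{chang} obtained $C_\alpha=1$ for $\alpha$ near $1$.
These results left two questions.

\medskip
{\it\noindent (I): Does \eqref{aubin} survive at the endpoint $\alpha=1/2$?}

\medskip
{\it\noindent (II): If so, can one take $C_{1/2}=1$?}
\medskip

Both answers are known to be yes. Ni and Zhu \cite{NZ} settled (I) and proved
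that an extremal function exists. They rule out blow-up of subcritical
minimizers by means of the Brezis-Merle lemma, the Chen-Li classification,
Y.~Y.~Li's pointwise estimate and an expansion of the energy of two bubbles.
Another proof of (I), valid for moments of any order, was recently given by
Zhou and Zou \cite[Theorem 1.4]{ZZ}; that theorem does not address extremals.
Question (II) was settled by Gui and Moradifam \cite{GM}, after work of
Ghoussoub and Lin \cite{GL}. They establish the sphere covering inequality,
deduce from it that critical points are axially symmetric, and then apply the
uniqueness theorem of Gui and Wei \cite{GW} and Lin \cite{lin1} for axially
symmetric solutions. Gui, Li, Wei and Ye \cite{GLWY} have since proved the
analogue on $S^N$ through the second variation, but they require $N\ge3$.

In this note we answer both questions at once, without blow-up analysis,
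symmetry results or the second variation. As in \cite{NZ}, put
$$
O=\Big\{u\in\Lambda\ :\ \int_{S^2}u=0\Big\},\qquad
I(u)=\frac12\fint_{S^2}|\nabla u|^2-\ln\fint_{S^2}e^{2u}.
$$

\begin{theorem}\label{th1}
Every $u\in O$ satisfies $I(u)\ge0$, with equality if and only if $u=0$.
In particular, $I$ is bounded below on $O$ and attains its infimum there.
\end{theorem}

The second sentence is the main theorem of \cite{NZ}, and the first is the
sharper result of \cite{GM}. Apart from textbook material we use only
\eqref{mto} and \eqref{aubin}, and these serve only to produce smooth
minimizers. A proof of \eqref{aubin} is included in Remark \ref{r2}.

The reduction to an Euler-Lagrange equation follows \cite{chang} and
\cite{NZ}. We study that equation through the trace-free part $E$ of
$e^u\nabla^2e^{-u}$, which is, up to sign, the Schwarzian tensor of Osgood and
Stowe \cite{OS}. Integrating such a tensor by parts is Obata's method
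\cite{obata}; it was applied to \eqref{mto} by Dolbeault, Esteban and
Jankowiak \cite{DEJ}. The work closest to ours is that of Chen, Gui, Moradifam
and Zhang \cite{CGMZ} on the equation with $\alpha=1/3$. For that value it
contains the identities \eqref{div} (with $\ell=0$) and \eqref{obata} below,
and it also uses the commutation formula behind Lemma \ref{bochner}. When
$\alpha<1$, identity \eqref{obata} has the wrong sign to force $E=0$. The step
that appears to be new is to compare it with the classical Bochner inequality
for trace-free tensors \emph{in the metric $e^{u/2}g_0$}. This choice gives
both the same weight $e^{-u}$, and $E=0$ follows immediately for
$1/2\le\alpha<1$.

\section{Proof of the theorem}

For $\alpha\in[1/2,1)$ and $u\in\Lambda$, set
$$
I_\alpha(u)=\fint_{S^2}(\alpha|\nabla u|^2+2u)-\ln\fint_{S^2}e^{2u}.
$$
Both $I_\alpha$ and $\Lambda$ are invariant under adding constants, and
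$I_{1/2}=I$ on $O$.

If $\alpha>1/2$, then $I_\alpha$ has a minimizer in $\Lambda$. Indeed,
\eqref{aubin} with some $\alpha'\in(1/2,\alpha)$ gives
$I_\alpha(u)\ge(\alpha-\alpha')\fint_{S^2}|\nabla u|^2-\ln C_{\alpha'}$.
So a minimizing sequence $u_k\in O$ is bounded in $H^1$, and we may assume
that it converges to some $u$ weakly and almost everywhere. By \eqref{mto}
applied to $2u_k$, the functions $e^{2u_k}$ are bounded in $L^2$, hence
converge to $e^{2u}$ in $L^1$. Thus $u\in O$, and $u$ is a minimizer by lower
semicontinuity.

Now let $\alpha\in[1/2,1)$, write $\gamma=1/\alpha\in(1,2]$, and let $u$ be
any minimizer of $I_\alpha$ in $\Lambda$, normalized by $\fint_{S^2}e^{2u}=1$.
The differentials $2e^{2u}x_i$ of the three constraints are linearly
independent, so the Lagrange multiplier rule gives
\begin{equation}\label{el}
\Delta u=\gamma\big(1-(1+\ell)e^{2u}\big),\qquad \ell=a_1x_1+a_2x_2+a_3x_3,
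\end{equation}
for some constants $a_i$. By \eqref{mto} the right side lies in $L^p$ for all
$p<\infty$, so $u$ is smooth by elliptic regularity.

Let $E$ be the trace-free part of $e^u\nabla^2e^{-u}$, that is,
\begin{equation}\label{E}
E=\Big(du\otimes du-\frac12|\nabla u|^2g_0\Big)
-\Big(\nabla^2u-\frac12(\Delta u)g_0\Big).
\end{equation}
The first bracket has divergence $(\Delta u)\,du$. Since
$\dv\nabla^2u=d\Delta u+du$ on $S^2$, the second has divergence
$\frac12d\Delta u+du$. Inserting \eqref{el}, we get
\begin{equation}\label{div}
\dv E=(\Delta u-1)\,du-\frac12\,d\Delta u
=(\gamma-1)\,du+\frac\gamma2e^{2u}\,d\ell .
\end{equation}

We first show that $\ell=0$. This is the Kazdan-Warner argument \cite{kw}, as
used in \cite{chang} and \cite{NZ}. Multiplying \eqref{el} by $\ell$ and using
$\int_{S^2}\ell=\int_{S^2}e^{2u}\ell=0$ gives
$\int_{S^2}\langle du,d\ell\rangle=\gamma\int_{S^2}e^{2u}\ell^2$. As $E$ is
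trace-free and $\nabla^2\ell=-\ell g_0$,
$$
0=-\int_{S^2}\langle E,\nabla^2\ell\rangle
=\int_{S^2}\langle\dv E,d\ell\rangle
=\gamma\int_{S^2}e^{2u}\Big((\gamma-1)\ell^2+\frac12|\nabla\ell|^2\Big).
$$
Since $\gamma>1$, we have $\ell=0$, and \eqref{el} becomes
\begin{equation}\label{mf}
\Delta u=\gamma(1-e^{2u}).
\end{equation}

To solve \eqref{mf} we use Bochner's inequality in the following weighted form.

\begin{lemma}\label{bochner}
For every smooth function $u$ and every smooth trace-free symmetric $2$-tensor
$T$ on $S^2$,
\begin{equation}\label{wb}
\int_{S^2}e^{-u}|\dv T|^2\ge\int_{S^2}e^{-u}\Big(2-\frac12\Delta u\Big)|T|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=e^{u/2}g_0$, with Levi-Civita connection $D$ and Gauss curvature $K$.
The tensor $T$ is trace-free for $g$ as well. We compute in a $g$-orthonormal
frame and sum over repeated indices. From $D_kT_{22}=-D_kT_{11}$ and
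$D_kT_{21}=D_kT_{12}$ we get
$$
D_kT_{ij}\,D_jT_{ik}=(D_1T_{11}-D_2T_{12})^2+(D_2T_{11}+D_1T_{12})^2\ge0 .
$$
For a trace-free symmetric tensor on a surface, the Ricci identity reads
$D_kD_jT_{ik}=D_jD_kT_{ik}+2KT_{ij}$. Two integrations by parts therefore give
$$
0\le\int_{S^2}D_kT_{ij}\,D_jT_{ik}\,dA_g
=\int_{S^2}\big(|\dv_gT|_g^2-2K|T|_g^2\big)\,dA_g .
$$
It remains to return to $g_0$. Because $T$ is trace-free and the dimension is
two, $\dv_gT=e^{-u/2}\dv T$ as $1$-forms. Hence
$$
|\dv_gT|_g^2=e^{-3u/2}|\dv T|^2,\qquad |T|_g^2=e^{-u}|T|^2,
$$
while $K=e^{-u/2}(1-\frac14\Delta u)$ and $dA_g=e^{u/2}dA_{g_0}$. Substituting
these gives \eqref{wb}.
\end{proof}

\begin{lemma}\label{rigid}
If $1<\gamma\le2$, then $u=0$ is the only smooth solution of \eqref{mf}.
\end{lemma}

\begin{proof}
Define $E$ by \eqref{E}. Then \eqref{div} holds with $\ell=0$, so
$\dv E=(\gamma-1)\,du$. Since $e^{-u}E$ is the trace-free part of
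$\nabla^2e^{-u}$,
\begin{equation}\label{obata}
\begin{split}
\int_{S^2}e^{-u}|E|^2&=\int_{S^2}\langle\nabla^2e^{-u},E\rangle\\
&=\int_{S^2}e^{-u}\langle du,\dv E\rangle
=\frac1{\gamma-1}\int_{S^2}e^{-u}|\dv E|^2 .
\end{split}
\end{equation}
Apply Lemma \ref{bochner} to the last integral and use \eqref{mf}:
$$
(\gamma-1)\int_{S^2}e^{-u}|E|^2
\ge\int_{S^2}e^{-u}\Big(2-\frac\gamma2+\frac\gamma2e^{2u}\Big)|E|^2 .
$$
In other words,
\begin{equation}\label{key}
\int_{S^2}e^{-u}\big(3(2-\gamma)+\gamma e^{2u}\big)|E|^2\le0 .
\end{equation}
The weight is positive because $\gamma\le2$, so $E=0$. Then
$(\gamma-1)\,du=\dv E=0$. Thus $u$ is constant, and $u=0$ by \eqref{mf}.
\end{proof}

We can now finish. For $\alpha\in(1/2,1)$ a minimizer of $I_\alpha$ exists,
and it is constant by Lemma \ref{rigid}. Hence $I_\alpha(u)\ge0$ for all
$u\in\Lambda$. Fixing $u\in O$ and letting $\alpha\to1/2$, we obtain
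$I(u)\ge0$. Since $0\in O$ and $I(0)=0$, the infimum is attained. Finally, if
$u\in O$ and $I(u)=0$, then $u$ minimizes $I_{1/2}$ in $\Lambda$, so after
adding a constant it solves \eqref{mf} with $\gamma=2$. By Lemma \ref{rigid}
it is constant, and so $u=0$. This proves Theorem \ref{th1}. \qed

\medskip

\begin{remark}
Lemma \ref{rigid} assumes neither minimality nor the moment condition. It
therefore reproves the uniqueness theorem of \cite{GM} for $1/2\le\alpha<1$,
whose case $\alpha=1/2$ was posed as a problem at the end of \cite{NZ}. The
threshold $\gamma=2$ in \eqref{key} is the true one, since \eqref{mf} has
nonconstant solutions for $2<\gamma<3$ (Lin \cite{lin2}).
\end{remark}

\begin{remark}\label{r2}
For completeness, here is a proof of \eqref{aubin} by the usual duality with
logarithmic energy (see \cite{CL}, and \cite{GKSV} for the constrained case).
We may assume $u\in O$. Put $\rho=e^{2u}/\fint_{S^2}e^{2u}$,
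$H=\fint_{S^2}\rho\ln\rho$, $\beta=1/(2\alpha)<1$ and $\tau=(1-x\cdot y)/2$.
For fixed $x$, the variable $\tau$ is uniformly distributed on $[0,1]$. The
mean zero solution of $-\Delta\phi=\rho-1$ is
$\phi(x)=\fint_{S^2}G\rho(y)\,dy$, where $G=-\ln\tau-1\le-(1-\tau)\ln\tau$.
Young's inequality $st\le s\ln s+e^t$ gives
$$
\beta G\rho(y)\le(1-\tau)\rho(y)\ln\rho(y)+\tau^{-\beta}.
$$
Multiply by $\rho(x)$ and average in $x$ and $y$. The moment condition says
that $\fint_{S^2}(1-\tau)\rho(x)\,dx=1/2$, so
$\beta\fint_{S^2}|\nabla\phi|^2=\beta\fint_{S^2}\rho\phi\le\frac H2+\frac1{1-\beta}$.
Therefore
\begin{align*}
\ln\fint_{S^2}e^{2u}=2\fint_{S^2}\nabla u\cdot\nabla\phi-H
&\le\alpha\fint_{S^2}|\nabla u|^2+2\beta\fint_{S^2}|\nabla\phi|^2-H\\
&\le\alpha\fint_{S^2}|\nabla u|^2+\frac2{1-\beta}.
\end{align*}
This constant diverges as $\alpha\to1/2$, which does no harm: we used only
that it is finite for each $\alpha>1/2$.
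\end{remark}

\end{document}
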